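\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\vol}{\textup{vol}}

\title{\textbf{Equality in the Diskant and Morse inequalities over a compact K\"ahler manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the pairs of nef classes on a compact K\"ahler manifold which are extremal for the transcendental Morse inequality or for the transcendental Diskant inequality. In both cases, equality forces a difference of nef classes to be nef again, and we prove this in a quantitative form. In dimension at least three, the non-proportional extremals of the Diskant inequality come from effective divisors on which one of the two classes is trivial. The same method gives the equality case of Diskant's inequality for convex bodies.
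\end{abstract}

\section{Introduction}
Bonnesen's inequality bounds the inradius of a plane convex body in terms of its isoperimetric deficit, and Diskant \cite{Dis73} extended it to pairs of convex bodies in any dimension. Teissier \cite{Tei82} asked for the counterpart in algebraic geometry. Let $\alpha$ and $\beta$ be nef and big classes on an $n$-fold, let $s_k=\alpha^k\cdot\beta^{n-k}$, and let $r$ be the largest number such that $\alpha-r\beta$ is pseudo-effective. For divisor classes, Boucksom, Favre and Jonsson \cite{BFJ09} proved the Diskant inequality
\begin{equation}\label{diskant}
s_{n-1}^{\frac n{n-1}}-s_n\,s_0^{\frac1{n-1}}\ \geq\ \Bigl(s_{n-1}^{\frac1{n-1}}-r\,s_0^{\frac1{n-1}}\Bigr)^n .
\end{equation}
They deduced that the left hand side vanishes only for proportional classes.

Fu and Xiao \cite{FX19} proved this proportionality statement for transcendental classes by means of Monge-Amp\`ere equations. They pointed out that the obstacle to proving (\ref{diskant}) itself on a K\"ahler manifold was the Morse inequality for nef classes,
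\begin{equation}\label{morse}
\vol(\alpha-\beta)\geq\alpha^n-n\,\alpha^{n-1}\cdot\beta ,
\end{equation}
conjectured in \cite{BDPP13}. It was later proved by Witt Nystr\"om \cite{WN19} on projective manifolds, and recently by Tosatti \cite{Tos26} on all compact K\"ahler manifolds. Tosatti's theorem yields the differentiability of the volume, and then (\ref{diskant}) follows as in \cite{BFJ09}.

Teissier's question about extremal classes can now be asked for (\ref{diskant}) and (\ref{morse}). The theorem of Fu and Xiao treats the case in which the left hand side of (\ref{diskant}) is zero. Much is also known about equality in the individual Khovanskii-Teissier inequalities, by the work of Shenfeld and van Handel \cite{SvH22} for convex bodies and of Hu and Xiao \cite{HX23} and Hu \cite{Hu26} for nef classes. However, (\ref{diskant}) and (\ref{morse}) involve classes which may lie outside the nef cone, and their volumes are not intersection numbers on the manifold. As far as we know, the extremals of these two inequalities have not been described, even for line bundles.

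In this note we find all of them. We treat (\ref{diskant}) and (\ref{morse}) as instances of one lower bound for $\vol(\alpha-t\beta)$. The new point is that the deficit in this bound controls the minimal Lelong numbers of the classes $\alpha-\tau\beta$ for $\tau<t$, so that equality forces $\alpha-t\beta$ to be nef. To prove this we apply the Diskant inequality a second time, on approximate Zariski decompositions; Lehmann and Xiao \cite{LX19} used that device for movable classes. What remains is an equality problem for Khovanskii-Teissier inequalities. For divisor classes it falls under \cite{HX23,Hu26}, and we give a direct proof in the K\"ahler case.

We should say plainly what is not achieved here. The main open problem in this subject is the Morse inequality on compact complex manifolds that are not assumed to be K\"ahler \cite[Conjecture 10.1]{BDPP13}; see \cite{LMMQ26} for recent work on its strong form in Fujiki's class. We have not been able to settle that problem. Our result is more modest, and it depends in an essential way on \cite{Tos26}.

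\section{The main theorem}
We begin by fixing notation. Let $X$ be a connected compact K\"ahler manifold of dimension $n$, with a K\"ahler form $\omega$. Classes are taken in $H^{1,1}(X,\mathbb R)$, and $\{D\}$ denotes the class of a real divisor $D$. The volume is a continuous function on $H^{1,1}(X,\mathbb R)$ which is positive exactly on big classes, and $\vol(\gamma)=\gamma^n$ if $\gamma$ is nef \cite{Bou02}.

Let $\gamma$ be a big class. Its {\sl minimal multiplicity} $\nu(\gamma,x)$ at a point $x$ is the infimum of the Lelong numbers $\nu(T,x)$ of the closed positive currents $T\in\gamma$. We write $m(\gamma,x)$ for their supremum, which is finite. Using generic Lelong numbers, one defines $\nu(\gamma,D)$ for a prime divisor $D$ in the same way. The {\sl negative part} of $\gamma$ is the divisor $N(\gamma)=\sum\nu(\gamma,D)D$, see \cite{Bou04}. By a {\sl nef part} of $\gamma$ we mean a nef class $A$ on a smooth K\"ahler modification $\mu:Y\to X$ such that
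$$\mu^*\gamma=A+\{D\}$$
for an effective real divisor $D$. We omit $\mu^*$ in intersection numbers. For the movable intersection product $\langle\gamma^{n-1}\rangle$ we refer to \cite{BDPP13}.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq3$. Let $\alpha$ be a nef and big class and let $\beta\neq0$ be a nef class. Put
$$s_k=\alpha^k\cdot\beta^{n-k},\qquad p=\Bigl(\frac{s_0}{s_{n-1}}\Bigr)^{\frac1{n-1}},\qquad r=\max\{t:\ \alpha-t\beta\ \textup{is pseudo-effective}\}.$$
Fix $0<t\leq r$. Then the deficit
$$\delta:=\vol(\alpha-t\beta)-s_n+n\,s_{n-1}\int_0^t(1-p\sigma)^{n-1}d\sigma$$
is nonnegative, and the four conditions below are equivalent:
\begin{enumerate}[(1)]
\item $\delta=0$;
\item $\alpha-t\beta$ is nef, and $s_k=p\,s_{k+1}$ for $0\leq k\leq n-2$;
\item $\alpha-t\beta$ is nef, and $\beta^2=p\,\alpha\cdot\beta$ in $H^{2,2}(X,\mathbb R)$;
\item $\alpha-t\beta$ is nef, and either $\beta^2=0$, or else $p>0$ and
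$$\beta=p\,\alpha+\{E\},$$
where $E$ is an effective real divisor, possibly zero, such that $\beta\cdot\{D\}=0$ in $H^{2,2}(X,\mathbb R)$ for every component $D$ of $E$.
\end{enumerate}
In addition, we have the stability estimates
\begin{equation}\label{stab1}
0\leq s_{n-2}-p\,s_{n-1}\leq\frac{(n-1)\,\delta}{t^2}
\end{equation}
and, for all $0\leq\tau<t$ and $x\in X$,
\begin{equation}\label{stab2}
\nu(\alpha-\tau\beta,x)\leq m(\alpha,x)\left(\frac{(n-1)^2\,\delta}{(1-\tau/t)^{n-1}\,s_n}\right)^{1/n}.
\end{equation}
When $n=2$, the inequality $\delta\geq0$, the two estimates and the equivalence of (1) and (2) still hold.
\end{theorem}

\begin{proof}
Since $\alpha$ is big, $\alpha-c\,\omega$ is pseudo-effective for some $c>0$. Hence an intersection number of nef classes does not increase when a factor $\alpha$ is replaced by $c\,\omega$. As $\beta\cdot\omega^{n-1}>0$, we have $s_{n-1}>0$ and $0<r<\infty$. Write $\alpha_\tau=\alpha-\tau\beta$. This class is big for $0\leq\tau<r$, and $\vol(\alpha_r)=0$.

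We recall two consequences of the mixed Hodge-Riemann relations \cite{DN06}, both obtained by approximating nef classes with K\"ahler classes. First, if $\eta_1,\dots,\eta_{n-2}$ are nef, the form $Q(x,y)=x\cdot y\cdot\eta_1\cdots\eta_{n-2}$ on $H^{1,1}(X,\mathbb R)$ has at most one positive eigenvalue. Therefore
\begin{equation}\label{index}
Q(h,h)>0,\quad Q(x,h)=Q(x,x)=0\quad\Longrightarrow\quad Q(x,\,\cdot\,)=0 .
\end{equation}
Second, we have the Khovanskii-Teissier inequalities. For nef classes $A,B,\beta$ they imply
\begin{equation}\label{KT}
(A^k\cdot B^{n-1-k}\cdot\beta)^{n-1}\geq(A^{n-1}\cdot\beta)^k\,(B^{n-1}\cdot\beta)^{n-1-k},\qquad0\leq k\leq n-1 .
\end{equation}
Taking $B=\beta$ and expanding $(A+\lambda\beta)^{n-1}$, we get
\begin{equation}\label{BM}
\bigl((A+\lambda\beta)^{n-1}\cdot\beta\bigr)^{\frac1{n-1}}\geq(A^{n-1}\cdot\beta)^{\frac1{n-1}}+\lambda\,s_0^{\frac1{n-1}},\qquad\lambda\geq0 .
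\end{equation}
These inequalities also hold on every K\"ahler modification of $X$.

\vskip5pt

We dispose of the easy implications first. If $\beta^2=0$, then $s_0=0$ and $p=0$, so $\beta^2=p\,\alpha\cdot\beta$. In the other case of (4) we have $\beta\cdot(\beta-p\alpha)=\beta\cdot\{E\}=0$. Thus $(4)\Rightarrow(3)$. Multiplying the identity in (3) by $\alpha^k\cdot\beta^{n-2-k}$ gives $(3)\Rightarrow(2)$. The numerical condition in (2) is equivalent to the identity of polynomials
\begin{equation}\label{poly}
\alpha_\sigma^{n-1}\cdot\beta=s_{n-1}(1-p\sigma)^{n-1}.
\end{equation}
If $\alpha_t$ is nef, then $\vol(\alpha_t)=\alpha_t^n=s_n-n\int_0^t\alpha_\sigma^{n-1}\cdot\beta\,d\sigma$. Hence $(2)\Rightarrow(1)$.

\vskip5pt

The substance of the theorem lies in the estimates, which give $(1)\Rightarrow(2)$, and in $(2)\Rightarrow(4)$. We will use the following known results.

\begin{lemma}\label{fujita}(see \cite{Bou02} and \cite{BDPP13}, Section 3)
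Let $\gamma$ be big and let $\beta$ be nef. Every nef part $A$ of $\gamma$ satisfies $A^{n-1}\cdot\beta\leq\langle\gamma^{n-1}\rangle\cdot\beta$. There is a sequence of nef parts $A_j$ of $\gamma$, on modifications $\mu_j$, such that
$$A_j^n\to\vol(\gamma),\qquad\mu_{j*}(A_j^{n-1})\to\langle\gamma^{n-1}\rangle,\qquad\mu_{j*}A_j\to\gamma-\{N(\gamma)\}.$$
If $\gamma$ is also nef, then $\langle\gamma^{n-1}\rangle=\gamma^{n-1}$.
\end{lemma}

\begin{lemma}\label{diff}(see \cite{Tos26}, Corollary 1.2)
The volume is of class $C^1$ on the big cone, and its differential at $\gamma$ is $n\langle\gamma^{n-1}\rangle$.
\end{lemma}

\begin{lemma}\label{zariski}(see \cite{Bou04}, Section 3, and \cite{CT15})
Let $\gamma$ be a big class.
\begin{enumerate}[(i)]
\item $\gamma$ is nef if and only if $\nu(\gamma,x)=0$ for all $x\in X$.
\item If $\gamma=A+\{D\}$ with $A$ nef and $D$ effective, then $N(\gamma)\leq D$.
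\item The non-K\"ahler locus $Z$ of $\gamma$ is a proper analytic subset. The class $\gamma$ contains a K\"ahler current whose potential is smooth on $X\setminus Z$ and tends to $-\infty$ along $Z$. If $\gamma$ is nef, then $\gamma^{n-1}\cdot\{D\}=0$ for every prime divisor $D\subset Z$.
\end{enumerate}
\end{lemma}

We first prove $\delta\geq0$, following Diskant and \cite{BFJ09}. Until we reach the implication $(2)\Rightarrow(4)$, we only assume $n\geq2$. For $0\leq\tau<r$ put
$$u(\tau)=\Bigl(\frac{\langle\alpha_\tau^{n-1}\rangle\cdot\beta}{s_{n-1}}\Bigr)^{\frac1{n-1}},\qquad w(\tau)=1-p\tau-u(\tau).$$
Let $\tau<\sigma<r$. If $A$ is a nef part of $\alpha_\sigma$, then $A+(\sigma-\tau)\beta$ is a nef part of $\alpha_\tau$. So Lemma \ref{fujita} and (\ref{BM}) give
$$u(\tau)\geq u(\sigma)+p(\sigma-\tau).$$
Since $u(0)=1$, the function $w$ is nonnegative and nondecreasing. In particular $pr\leq1$. Lemma \ref{diff} and the continuity of the volume yield
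\begin{equation}\label{volint}
\vol(\alpha_\tau)=s_n-n\,s_{n-1}\int_0^\tau u(\sigma)^{n-1}d\sigma,\qquad0\leq\tau\leq r .
\end{equation}
Therefore
\begin{equation}\label{deficit}
\delta=n\,s_{n-1}\int_0^t\bigl((1-p\sigma)^{n-1}-u(\sigma)^{n-1}\bigr)d\sigma\geq0 .
\end{equation}
Suppose for a moment that $\beta$ is big and $t=r$, and put $a=1/p$. Then
\begin{equation}\label{deltar}
\delta=s_0\bigl(a^n-(a-r)^n\bigr)-s_n .
\end{equation}
So $\delta\geq0$ is exactly (\ref{diskant}). Since $r\leq a$, it can also be written as
\begin{equation}\label{radius}
r\geq a-\Bigl(a^n-\frac{s_n}{s_0}\Bigr)^{1/n},\qquad a=\Bigl(\frac{s_{n-1}}{s_0}\Bigr)^{\frac1{n-1}} .
\end{equation}
From now on we may use (\ref{radius}) for any two nef and big classes on any compact K\"ahler $n$-fold.

We return to the general case and bound $\delta$ from below. For $y\geq z\geq0$ we have $y^{n-1}-z^{n-1}\geq y^{n-2}(y-z)$. Also $1-p\sigma\geq1-\sigma/t$, because $pt\leq1$. Hence (\ref{deficit}) implies
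\begin{equation}\label{lower}
\delta\geq n\,s_{n-1}\int_0^t(1-\sigma/t)^{n-2}\,w(\sigma)\,d\sigma .
\end{equation}
Let $A$ be a nef part of $\alpha_\sigma$. By (\ref{KT}) with $B=\alpha$ and $k=1$,
$$(A^{n-1}\cdot\beta)^{\frac1{n-1}}\,s_{n-1}^{\frac{n-2}{n-1}}\leq A\cdot\alpha^{n-2}\cdot\beta\leq s_{n-1}-\sigma s_{n-2}.$$
By Lemma \ref{fujita}, this gives $s_{n-1}u(\sigma)\leq s_{n-1}-\sigma s_{n-2}$, that is,
$$s_{n-1}\,w(\sigma)\geq\sigma\,(s_{n-2}-p\,s_{n-1}).$$
We insert this in (\ref{lower}). Since $\int_0^t\sigma(1-\sigma/t)^{n-2}d\sigma=t^2/(n(n-1))$, we get the upper bound in (\ref{stab1}). The lower bound is (\ref{KT}) with $A=\alpha$, $B=\beta$ and $k=n-2$.

\vskip5pt

Next we prove (\ref{stab2}). The idea is to add $\tau\beta$ back to a nef part of $\alpha_\tau$. If $\delta$ is small, the result is a nef part of $\alpha$ with almost full volume, and the divisor which is left over must then be small.

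Fix $0\leq\tau<t$ and $x\in X$. Since $w$ is nondecreasing, restricting the integral in (\ref{lower}) to $[\tau,t]$ gives
\begin{equation}\label{wbound}
n\,s_{n-1}\,t\,w(\tau)\leq\frac{(n-1)\,\delta}{(1-\tau/t)^{n-1}} .
\end{equation}
Choose decompositions $\mu_j^*\alpha_\tau=A_j+\{D_j\}$ as in Lemma \ref{fujita}, with $A_j^n>0$. After further blow-ups, we may assume that each $\mu_j$ factors through the blow-up of $X$ at $x$. Let $F_j$ be the strict transform of the exceptional divisor of that blow-up. Put
$$B_j=A_j+\tau\mu_j^*\beta=\mu_j^*\alpha-\{D_j\}.$$
This class is nef and big, and
$$B_j^n=A_j^n+n\int_0^\tau\bigl(A_j+(\tau-\sigma)\beta\bigr)^{n-1}\cdot\beta\;d\sigma .$$
We apply (\ref{BM}) to the integrand and note that $u(\tau)+p(\tau-\sigma)=1-p\sigma-w(\tau)$. This gives
$$\liminf_{j\to\infty}B_j^n\geq\vol(\alpha_\tau)+n\,s_{n-1}\int_0^\tau\bigl(1-p\sigma-w(\tau)\bigr)^{n-1}d\sigma .$$
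Using (\ref{volint}), the bound $u(\sigma)\leq1-p\sigma$, and then (\ref{wbound}), we obtain
\begin{equation}\label{gap}
\begin{aligned}
\limsup_{j\to\infty}\,(s_n-B_j^n)&\leq n\,s_{n-1}\int_0^\tau\Bigl((1-p\sigma)^{n-1}-\bigl(1-p\sigma-w(\tau)\bigr)^{n-1}\Bigr)d\sigma\\
&\leq n(n-1)\,s_{n-1}\,\tau\,w(\tau)\ \leq\ \frac{(n-1)^2\,\delta}{(1-\tau/t)^{n-1}} .
\end{aligned}
\end{equation}

Now apply (\ref{radius}) to the pair $(B_j,\mu_j^*\alpha)$ in place of $(\alpha,\beta)$. Put
$$v_j=B_j^n/s_n,\qquad a_j=(B_j^{n-1}\cdot\alpha/s_n)^{\frac1{n-1}} .$$
Then $v_j^{1/n}\leq a_j\leq1$, by the Khovanskii-Teissier inequalities and the effectivity of $D_j$. The function $a\mapsto a-(a^n-v_j)^{1/n}$ is decreasing for $a\geq v_j^{1/n}$, so we may replace $a_j$ by $1$ in (\ref{radius}). Thus, with $\lambda_j=(1-v_j)^{1/n}$, the class
$$B_j-(1-\lambda_j)\mu_j^*\alpha=\lambda_j\,\mu_j^*\alpha-\{D_j\}$$
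is pseudo-effective.

Pull-back by $\mu_j$ is a bijection between the closed positive currents in a class and those in its pull-back. The generic Lelong number of $\mu_j^*T$ along $F_j$ is $\nu(T,x)$. Since $\lambda_j\mu_j^*\alpha$ contains a current which dominates $[D_j]$, the coefficient of $F_j$ in $D_j$ is at most $\lambda_j\,m(\alpha,x)$. By Lemma \ref{zariski}(ii), the same coefficient is at least $\nu(\mu_j^*\alpha_\tau,F_j)=\nu(\alpha_\tau,x)$. Hence
$$\nu(\alpha_\tau,x)\leq m(\alpha,x)\Bigl(\frac{s_n-B_j^n}{s_n}\Bigr)^{1/n},$$
and (\ref{stab2}) follows from (\ref{gap}).

If $\delta=0$, then (\ref{stab2}) and Lemma \ref{zariski}(i) show that $\alpha_\tau$ is nef for all $0\leq\tau<t$. So $\alpha_t$ is nef. Moreover $s_{n-1}u(\sigma)^{n-1}=\alpha_\sigma^{n-1}\cdot\beta$ on $[0,t)$. The integrand in (\ref{deficit}) is then a nonnegative polynomial with integral zero, and (\ref{poly}) follows. This proves $(1)\Rightarrow(2)$.

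\vskip5pt

It remains to prove $(2)\Rightarrow(4)$, and here $n\geq3$. We will use the following observation. If $\xi$ is a nef class or the class of a prime divisor, and if $\beta\cdot\xi\cdot\omega^{n-2}=0$, then $\beta\cdot\xi=0$. Indeed, $\beta\cdot\xi$ is a limit of classes of closed positive $(2,2)$-currents, whose masses tend to $\beta\cdot\xi\cdot\omega^{n-2}$.

If $p=0$, then $\alpha^{n-2}\cdot\beta^2=0$. Since $\alpha$ is big, we get $\omega^{n-2}\cdot\beta^2=0$, and so $\beta^2=0$.

Assume $p>0$, so that $\beta$ is big. Put $P=p\alpha$ and $\gamma=\beta-P$. Condition (2) says that
\begin{equation}\label{cap}
P^k\cdot\beta^{n-k}=\beta^n,\qquad0\leq k\leq n-1 .
\end{equation}
As $n\geq3$, it follows that
\begin{equation}\label{null}
\gamma\cdot\beta^{n-1}=\gamma^2\cdot\beta^{n-2}=0 .
\end{equation}
We show in turn that $\gamma$ is the class of a divisor, that this divisor is effective, and that $\beta$ is trivial on its components.

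For the first point we show that $\gamma$ vanishes on the complement of the non-K\"ahler locus $Z$ of $\beta$, in the spirit of \cite{FX19,HX23}. Let $\theta\in\beta$ be a smooth form, and let $T=\theta+i\partial\bar\partial\psi$ be the K\"ahler current of Lemma \ref{zariski}(iii). Fix a compact set $K\subset X\setminus Z$. For $\varepsilon>0$ choose a smooth function $\varphi_\varepsilon$ with $\theta+\varepsilon\omega+i\partial\bar\partial\varphi_\varepsilon>0$. After subtracting a constant, we have $\varphi_\varepsilon<\psi-1$ near $K$. A regularized maximum of $\psi$ and $\varphi_\varepsilon$ then defines a K\"ahler form $\omega_\varepsilon$ in the class $\beta_\varepsilon=\beta+\varepsilon\omega$ which equals $T+\varepsilon\omega$ near $K$.

Let $h_\varepsilon$ be the $\omega_\varepsilon$-harmonic representative of $\gamma$. Its trace is constant, so $h_\varepsilon-c_\varepsilon\omega_\varepsilon$ is primitive for $c_\varepsilon=\gamma\cdot\beta_\varepsilon^{n-1}/\beta_\varepsilon^n$. Therefore
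$$\int_X|h_\varepsilon|^2_{\omega_\varepsilon}\,\omega_\varepsilon^n=n\,c_\varepsilon^2\,\beta_\varepsilon^n-n(n-1)\,(\gamma-c_\varepsilon\beta_\varepsilon)^2\cdot\beta_\varepsilon^{n-2}.$$
By (\ref{null}) this tends to zero with $\varepsilon$. On $K$ the metrics $\omega_\varepsilon$ are uniformly equivalent to $\omega$, so $h_\varepsilon\to0$ in $L^2(K)$. Hence $\gamma$ pairs to zero with every smooth closed $(2n-2)$-form supported in $K$. Since $K$ is arbitrary, Poincar\'e duality shows that $\gamma$ restricts to zero in $H^2(X\setminus Z,\mathbb R)$. So $\gamma$ comes from $H^2(X,X\setminus Z;\mathbb R)\simeq H_{2n-2}(Z,\mathbb R)$, which is spanned by the prime divisors contained in $Z$. Thus
$$\gamma=\{E\}-\{G\},$$
where $E$ and $G$ are effective real divisors supported in $Z$, without common components.

For the second point we show that $G=0$. Consider the big class
$$\zeta=\beta+\{G\}=P+\{E\}.$$
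By Lemma \ref{zariski}(ii) we have $N(\zeta)\leq G$ and $N(\zeta)\leq E$, so $N(\zeta)=0$. Let $A_j$ now be nef parts of $\zeta$ as in Lemma \ref{fujita}. Then $\mu_{j*}A_j\to\zeta$ and $A_j^n\to\vol(\zeta)\geq\beta^n$. Lemma \ref{zariski}(iii) gives $\beta^{n-1}\cdot\{G\}=0$, and so the Khovanskii-Teissier inequalities imply
$$(A_j^n)^{\frac1n}(\beta^n)^{\frac{n-1}n}\leq A_j\cdot\beta^{n-1}\leq\zeta\cdot\beta^{n-1}=\beta^n .$$
Hence both $A_j^n$ and $A_j\cdot\beta^{n-1}$ tend to $\beta^n$. By (\ref{radius}) for the pair $(\mu_j^*\beta,A_j)$, there are numbers $\rho_j\to1$ such that $\mu_j^*\beta-\rho_jA_j$ is pseudo-effective. Pushing forward and passing to the limit, we find that $\beta-\zeta=-\{G\}$ is pseudo-effective. Therefore $G=0$, and $\beta=p\alpha+\{E\}$.

For the third point we prove the following claim by induction on $j$, for $0\leq j\leq n-3$: if $M$ is a product of $n-3-j$ factors, each equal to $\beta$ or $P$, then
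\begin{equation}\label{kernel}
\gamma\cdot\beta\cdot M\cdot\omega^j=0\quad\textup{in}\ H^{n-1,n-1}(X,\mathbb R).
\end{equation}
Put $Q(x,y)=x\cdot y\cdot\beta\cdot M\cdot\omega^j$. Then $Q(\beta,\beta)>0$, since all the factors are nef and big. We also have
$$Q(\gamma,\beta)=Q(\gamma,P)=0 .$$
For $j=0$ this follows from (\ref{cap}). For $j\geq1$ it follows from the induction hypothesis applied to $M\cdot\beta$ and $M\cdot P$. Subtracting, we get $Q(\gamma,\gamma)=0$, and (\ref{kernel}) follows from (\ref{index}).

Taking $j=n-3$ gives $\{E\}\cdot\beta\cdot\omega^{n-2}=0$. Since $E$ is effective and $\beta$ is nef, every component $D$ of $E$ satisfies $\{D\}\cdot\beta\cdot\omega^{n-2}=0$. By the observation above, $\beta\cdot\{D\}=0$. This proves $(2)\Rightarrow(4)$, and with it the theorem.
\end{proof}

We can now read off the extremals of the two inequalities of the introduction.

\begin{corollary}\label{cor}
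Let $X$ be a compact K\"ahler manifold of dimension $n\geq2$, let $\alpha$ be nef and big, and let $\beta$ be nef.
\begin{enumerate}[(i)]
\item Equality holds in the Morse inequality (\ref{morse}) if and only if $\beta^2=0$ and $\alpha-\beta$ is nef.
\item Let $\beta$ be big and $n\geq3$. Equality holds in the Diskant inequality (\ref{diskant}) if and only if $\alpha-r\beta$ is nef and $\beta=p\alpha+\{E\}$ with $E$ as in Theorem \ref{main}(4). In particular, if $\beta$ is K\"ahler or $X$ contains no divisor, equality holds only for proportional classes.
\item Let $\beta$ be big and $n=2$. Equality holds in (\ref{diskant}) if and only if $\alpha-r\beta$ is nef.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{deltar}), statements (ii) and (iii) are the case $t=r$ of the theorem. For $n=2$ the numerical condition in (2) holds by the definition of $p$.

In (i) we may assume $\beta\neq0$. If $r<1$, then $\alpha-\beta$ is not nef. In this case (\ref{volint}) gives $0\geq s_n-nr\,s_{n-1}>s_n-n\,s_{n-1}$, so (\ref{morse}) is strict. If $r\geq1$, take $t=1$. The difference of the two sides of (\ref{morse}) is
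$$\delta+n\,s_{n-1}\int_0^1\bigl(1-(1-p\sigma)^{n-1}\bigr)d\sigma .$$
It vanishes exactly when $\delta=0$ and $p=0$, and the theorem applies.
\end{proof}

\begin{remark}
Both alternatives in (4) occur with $t=r$.

For the first, let $X=Y\times C$ with $C$ a curve. Let $\eta$ and $\beta$ be pull-backs of K\"ahler classes from $Y$ and $C$, and let $\alpha=\eta+\beta$. Then $\beta^2=0$, $r=1$ and $\alpha-\beta$ is nef.

For the second, let $X$ be the blow-up of $\mathbb P^n$ at a point, with exceptional divisor $F$. Let $\beta$ be the pull-back of the hyperplane class, and let $\alpha=a\beta-\{F\}$ with $a>1$. Then $s_k=a^k$ for $k\leq n-1$, $s_n=a^n-1$ and $r=a-1$. Both sides of (\ref{diskant}) are equal to $1$.
\end{remark}

Finally we return to convex geometry. Let $K,L\subset\mathbb R^n$ be convex bodies with nonempty interior. Diskant's original inequality is (\ref{diskant}), where $s_k$ is the mixed volume $V(K[k],L[n-k])$ and $r$ is the largest number such that $K$ contains a translate of $rL$. We call $L$ a {\sl cone or double cone} over an $(n-1)$-dimensional convex body $M$ if it is the convex hull of $M$ and a point, or the union of two such sets lying on opposite sides of the hyperplane of $M$.

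\begin{proposition}
Let $n\geq3$. Equality holds in Diskant's inequality if and only if either $K$ and $L$ are homothetic, or $L$ is a cone or double cone over some $M$ and $K$ is a translate of $cM+rL$ for some $c>0$.
\end{proposition}

\begin{proof}
Put $a=(s_{n-1}/s_0)^{1/(n-1)}$ and $K_\tau=\{x:x+\tau L\subset K\}$. For $0\leq\tau<r$ we have $K_\tau+\tau L\subset K$, and the derivative of $V(K_\tau)$ is $-nV(K_\tau[n-1],L)$; see \cite[Section 7.5]{Sch14}. Inequality (\ref{BM}) holds for mixed volumes by the Aleksandrov-Fenchel inequalities. So the computations leading to (\ref{deficit}) and (\ref{gap}) apply, with $K_\tau$ in place of each $A_j$.

Suppose that equality holds. These computations give, for $0\leq\tau<r$,
$$V(K_\tau[n-1],L)=(a-\tau)^{n-1}V(L),\qquad V(K_\tau+\tau L)=V(K).$$
Hence $K=K_\tau+\tau L$. Letting $\tau\to r$, we get $K=M'+rL$ for a compact convex set $M'$, which has empty interior by the maximality of $r$. Then $K_\tau=M'+(r-\tau)L$. Comparing coefficients, we obtain
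$$V(M'[k],L[n-k])=c^k\,V(L),\qquad0\leq k\leq n-1,\quad c=a-r .$$
If $c=0$, then $M'$ is a point and $K$ is homothetic to $L$.

If $c>0$, put $M=M'/c$. The cases $k=0,1,2$ give equality in Minkowski's quadratic inequality for $M$ and $L$, with reference body $L$. By the main theorem of \cite{SvH22} for a reference body with nonempty interior, after translating $M$ there is $b\geq0$ such that $M$ and $bL$ have the same supporting hyperplanes in all $1$-extreme normal directions of $L$. These directions include the normals at regular boundary points of $L$. Such normals carry the surface area measure of $L$, so $V(M,L[n-1])=bV(L)$ and $b=1$. The corresponding supporting half-spaces cut out $L$, so $M\subset L$.

Let $H$ be a hyperplane containing $M$, and let $h$ be the width of $L$ in the direction normal to $H$. Then
$$V(L)=V(M[n-1],L)=\frac hn\,\vol_{n-1}(M).$$
On each side of $H$ that meets the interior of $L$, form the cone over $M$ whose apex is a point of $L$ farthest from $H$. These cones lie in $L$ and have total volume $V(L)$. Hence their union is $L$.

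Conversely, homothetic bodies clearly give equality. Let $L$ be a cone or double cone over $M$. Then $V(M[n-1],L)=V(L)$, and by monotonicity $V(M[k],L[n-k])=V(L)$ for all $k\leq n-1$. Comparing widths normal to $M$ shows that $K=cM+rL$ has inradius $r$ relative to $L$. Moreover $s_{n-1}=(c+r)^{n-1}s_0$ and $s_n=\bigl((c+r)^n-c^n\bigr)s_0$. So equality holds in (\ref{diskant}).
\end{proof}

\begin{thebibliography}{LMMQ26}

\bibitem[Bou02]{Bou02}
S. Boucksom, {\sl On the volume of a line bundle}, Internat. J. Math. {\bf 13} (2002), 1043-1063.

\bibitem[Bou04]{Bou04}
S. Boucksom, {\sl Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 45-76.

\bibitem[BDPP13]{BDPP13}
S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, {\sl The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201-248.

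\bibitem[BFJ09]{BFJ09}
S. Boucksom, C. Favre, M. Jonsson, {\sl Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. {\bf 18} (2009), 279-308.

\bibitem[CT15]{CT15}
T. C. Collins, V. Tosatti, {\sl K\"ahler currents and null loci}, Invent. Math. {\bf 202} (2015), 1167-1198.

\bibitem[DN06]{DN06}
T.-C. Dinh, V.-A. Nguy\^en, {\sl The mixed Hodge-Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. {\bf 16} (2006), 838-849.

\bibitem[Dis73]{Dis73}
V. I. Diskant, {\sl A generalization of Bonnesen's inequalities}, Soviet Math. Dokl. {\bf 14} (1973), 1728-1731.

\bibitem[FX19]{FX19}
J. Fu, J. Xiao, {\sl Teissier's problem on proportionality of nef and big classes over a compact K\"ahler manifold}, Algebr. Geom. {\bf 6} (2019); arXiv:1410.4878.

\bibitem[Hu26]{Hu26}
J. Hu, {\sl On the kernels of Lefschetz operators}, arXiv:2610.12091.

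\bibitem[HX23]{HX23}
J. Hu, J. Xiao, {\sl Numerical characterization of the hard Lefschetz classes of dimension two}, arXiv preprint, 2023.

\bibitem[LX19]{LX19}
B. Lehmann, J. Xiao, {\sl Positivity functions for curves on algebraic varieties}, Algebra Number Theory {\bf 13} (2019), 1243-1279.

\bibitem[LMMQ26]{LMMQ26}
B. Liu, X. Ma, G. Marinescu, X. Qin, {\sl Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\bibitem[Sch14]{Sch14}
R. Schneider, {\sl Convex Bodies: The Brunn-Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem[SvH22]{SvH22}
Y. Shenfeld, R. van Handel, {\sl The extremals of Minkowski's quadratic inequality}, Duke Math. J. {\bf 171} (2022), 957-1027.

\bibitem[Tei82]{Tei82}
B. Teissier, {\sl Bonnesen-type inequalities in algebraic geometry. I. Introduction to the problem}, in {\sl Seminar on Differential Geometry}, Ann. Math. Stud. 102, Princeton University Press, 1982, 85-105.

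\bibitem[Tos26]{Tos26}
V. Tosatti, {\sl Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[WN19]{WN19}
D. Witt Nystr\"om, {\sl Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S. Boucksom, J. Amer. Math. Soc. {\bf 32} (2019), 675-689.

\end{thebibliography}
\end{document}
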